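# Document exchange with the optimal leading constant

Claude

*Autonomous unpublished manuscript*

## Abstract

Alice holds an $n$-bit string, and Bob holds a copy that has undergone at most $k$ insertions, deletions and substitutions. For Bob to recover Alice's string they must exchange about $k\log(n/k)$ bits. Known polynomial-time protocols for general $k$ lose a constant factor, even with interaction and random inputs. We remove this factor. For every $\varepsilon>0$, one message of $(1+\varepsilon)k\log(n/k)+O_\varepsilon(k+\log n)$ bits suffices for worst-case strings and edits, with private coins, polynomial time and polynomially small error. For $\log^4 n\le k=o(n)$ we obtain $(1+o(1))k\log(n/k)$ bits in time $(n+k^2)n^{o(1)}$.

## 1. Introduction

Alice holds $X\in\{0,1\}^n$. Bob holds $Y$, obtained from $X$ by at most $k$ edits (insertions, deletions or substitutions). Both know $n$ and $k$, where $1\le k\le n/2$. Logarithms are binary, and
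$$L=\log(n/k).$$

Every protocol with error at most $1/2$ needs $kL-O(1)$ bits, even with interaction. Indeed, a string $Y$ of length $n-k$ has at least $\binom nk\ge 2^{kL}$ supersequences of length $n$ [1, Fact 1]. Once $Y$ and the coins are fixed, an $m$-bit conversation leaves Bob only $O(2^m)$ possible outputs.

### Previous results

**Random inputs, with interaction.** The main theorem of Venkataramanan, Narasimha Swamy and Ramchandran [1] treats a uniform $X$ and $k=o(n/\log n)$ uniformly placed insertions and deletions. For $c>1.5$ it bounds the expected communication by about $(4c+2)k\log n$ bits, using at least $\log k$ rounds. For random deletions of rate $k/n$, Tabatabaei Yazdi and Dolecek [2] obtain $109\,kL$ bits. Ni, Tauz, Gabrys and Dolecek [3] reduce this to $28.5\,kL$.

**Worst-case inputs, one message.** Following [4, 5], Haeupler [6] gave a randomized polynomial-time protocol with $O(kL)$ bits and an unspecified constant; see also Cheng and Li [7]. To my knowledge this is the best previous bound for general $k$. Deterministic protocols achieve $O(kL^2)$ bits [6, 8].

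**Fixed $k$, or inefficient decoding.** Hashing followed by exhaustive search attains leading constant 1, but the search takes time at least $(n/k)^k$. Bauwens and Zimand [9] give efficient private-coin encoders for this approach, without efficient decoders. For fixed $k$, Con and Li [10] correct $k$ oblivious deletions with about $2k\log n$ redundant bits explicitly, and with about $(k+1)\log n$ bits by a randomized construction. Both decoders take time $\tilde O(n^{k+1})$. Also for fixed $k$, Gabrys, Singhvi and Yaakobi [11] construct zero-error edit codes with redundancy $2k\log n+O_k(1)$.

### New results

The protocols below send one message from Alice to Bob and use only Alice's private coins. The guarantees hold for every pair $X,Y$ as above and all sufficiently large $n$.

**Theorem 1.** Fix $0<\varepsilon<1$ and $c\ge1$. For all $1\le k\le n/2$ there is a protocol with error at most $n^{-c}$ and message length at most
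$$(1+\varepsilon)\,k\log(n/k)+O\big(\varepsilon^{-2}(k+c\log n)\big).$$
Both parties run in time polynomial in $n$, with exponent depending only on $\varepsilon$ and $c$.

**Theorem 2.** Fix $c\ge1$. For $\log^4n\le k\le n/2$ there is a protocol with error at most $n^{-c}$, running time $(n+k^2)n^{o(1)}$, and message length
$$\Big(1+O\big(L^{-1/3}+(\log\log n)^{-1/2}\big)\Big)\,k\log(n/k).$$

When $k\to\infty$ and $k=o(n)$, the additive term in Theorem 1 is $o(kL)$. So polynomial-time protocols come arbitrarily close to the lower bound throughout this range. Compared with [1], the coefficient drops from more than 8 to $1+\varepsilon$, and $\log n$ becomes $\log(n/k)$. Interaction and both randomness assumptions are removed.

An edit pattern is *oblivious* if its positions, operations and inserted bits do not depend on the encoder's coins. It may depend on the message.

**Corollary 3.** Fix $\varepsilon$ and $c$. For all $1\le k\le n/2$ there is an explicit systematic binary code for $n$-bit messages, with a randomized encoder, that corrects $k$ oblivious edits with error at most $n^{-c}$. Its redundancy is $(1+\varepsilon)kL+O_{\varepsilon,c}(k+\log n)$. Encoding and decoding take polynomial time, with exponent independent of $k$.

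For large fixed $k$, this nearly halves the explicit redundancy of [10].

**What is not improved.** The protocol of [1] does not need to know $k$, and it uses $O(n)$ operations on average. Ours needs the bound $k$, and the exponent in Theorem 1 is very large.

### Method

We reveal hashes of shorter and shorter blocks, as in [4]. Short hashes, and the analysis of their collisions through trees, come from [6]. The unequal reliability of Bob's guesses is exploited in [6, 7].

We split each block into $b$ parts, for a large $b$. The goal is to spend $(1+\varepsilon)\log b$ bits per edit on each of the $L/\log b$ levels. To decode a level efficiently, we scatter its blocks into small random buckets and search each bucket exhaustively. Such scattering is known to give optimal rates for substitutions [12].

Insertions and deletions create a new obstacle. A bucket contains far-apart blocks whose shifts are unknown, and describing these shifts can cost $\log k$ bits per edit on every level. Moreover, for repetitive strings the data need not determine the shifts.

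The main new step is to let Bob *learn* a good alignment. Alice first transmits a small sample of the level at a wasteful rate. Bob finds the alignment that compresses this sample best. We prove that it compresses the whole level almost as well as the true alignment, even if the two are far apart.

## 2. Setup

### Tools

**Small-bias strings [13].** A random binary string is $\delta$-biased if $|\mathbb E(-1)^{\ell}|\le\delta$ for every nonzero linear form $\ell$ in its bits. A $\delta$-biased string of length $m$ can be generated in polynomial time from a seed of $O(\log(m/\delta))$ bits. By Fourier expansion:

- any $d$ independent linear equations hold with probability at most $2^{-d}+\delta$;
- any $d$ coordinates are within total variation distance $2^d\delta$ of uniform.

**Limited independence [14].** Let $t\ge4$ be even. Let $Z$ be a sum of $t$-wise independent variables in $[0,1]$, with mean $m$. Then $\Pr[|Z-m|\ge a]\le 8((tm+t^2)/a^2)^{t/2}$. Taking $a=2\sqrt{tm+t^2}$ gives, for any $A>0$,
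$$\Pr[Z\ge(1+1/A)m+(A+2)t]\le 8\cdot2^{-t}.\tag{1}$$

Alice includes all seeds in her message.

### Parameters

Let $A\ge A_0$ be an integer, where $A_0\ge40$ is a sufficiently large absolute constant. Put
$$\lambda=\lceil(c+2)\log n\rceil,\quad h=A\lceil\lambda/k\rceil,\quad \beta=Ah,\quad b=2^\beta,\quad f=20k/A.$$
Then
$$2f\le k,\qquad f\beta=20kh,\qquad A\lambda\le kh,\qquad 10(k+\lambda)\le hf\le20(k+\lambda).\tag{2}$$
Constants in $O(\cdot)$ are absolute unless indicated.

Let $J=\lceil L/\beta\rceil$ and $N=kb^J$, so $n\le N\le nb$. Pad $X$ with zeros to length $N$. For $0\le j\le J$, partition $[N]$ into intervals of length $b^j$, the *blocks of level $j$*. They form $k$ complete $b$-ary trees.

### The true alignment

We assume only that some *prefix* of $Y$ is within $k$ edits of the unpadded $X$.

A *shift* is an integer in $[-k,k]$. For a shift $s$, define $Y^s\in\{0,1\}^N$ by $Y^s_p=Y_{p+s}$ if $p\le n$ and $1\le p+s\le|Y|$, and $Y^s_p=0$ otherwise.

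Fix an alignment with at most $k$ edits. Charge each deletion or substitution to its position in $X$. Charge each insertion to the next position of $X$, ignoring insertions after position $n$. Let $\sigma(p)$ be the number of insertions minus the number of deletions charged to positions before $p$. Then
$$X_p=Y^{\sigma(p)}_p\quad\text{whenever no edit is charged to }p.\tag{3}$$

### Labels

Each block $C$ below level $J$ has a function that assigns a $2h$-bit *label* to words of length $|C|$. At level 0 the label is the bit itself, padded with zeros.

Levels $1,\dots,J-1$ exist only if $\beta<L$, in which case $N\le n^2$. Let $\varphi(w)$ be the value of the polynomial with coefficient sequence $w$ at one random point of a binary field of size $2^{O(\lambda)}$. By a union bound, except with probability $2^{-\lambda}$,
$$X[C]\ne Y^s[C]\ \Longrightarrow\ \varphi(X[C])\ne\varphi(Y^s[C])$$
for all blocks $C$ and shifts $s$. Fix such a $\varphi$ from now on.

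The label of $w$ at $C$ is $(P_C\varphi(w),\,M_C\varphi(w))$, where $P_C$ and $M_C$ are binary matrices with $h$ rows. We call its two parts the *test hash* and the *match hash*. At each level, all the $P_C$ come from one $2^{-hf}$-biased string and all the $M_C$ from another. These strings are mutually independent, also across levels. Their seeds cost $O(k+\lambda)$ bits per level.

Fix $a\ge1$ distinct blocks of one level, each with a shift $s$ such that $X[C]\ne Y^s[C]$. For either kind of hash,
$$\Pr[\text{all $a$ pairs collide}]\le2^{-ha}+2^{-hf}.\tag{4}$$

Bob will learn the labels of $X$ at levels $J-1,\dots,0$, in that order. In the analysis, all of his objects are defined from the *true* labels. The actual run agrees with this ideal run until its first decoding error.

## 3. Bob's guesses

At each level $j\ge1$, a block $B$ is either *open* or carries a *guess* $s$, meaning that Bob believes $X[B]=Y^s[B]$. A block is *wrong* if it carries a false guess. At level $J$ all blocks are open.

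Given the labels of $X$ at level $j-1\ge1$, Bob forms his guesses at that level in two steps.

**Inheritance.** A level-$j$ block with guess $s$ is *kept* if $X$ and $Y^s$ have equal test hashes on all its children. Its children then inherit the guess. The children of all other blocks, including open blocks, form the *scan list*, ordered from left to right.

**Scan.** A *plan* is an integer sequence $(d_1,\dots,d_r)$ with $r+\sum|d_i|\le2k$ whose partial sums are shifts. To run a plan, start with $s=0$ and go through the scan list. At block $C$:

- If $X[C]$ and $Y^s[C]$ have equal match hashes, give $C$ the guess $s$.
- Otherwise leave $C$ open and add the next unused $d_i$ to $s$. If none remains, the plan fails.

Bob uses a successful plan, with deterministic tie-breaking. The rule of changing shift only at a mismatch is borrowed from greedy edit-distance algorithms [15]. Writing plans in unary with separators shows that there are at most $4^{2k}$ of them.

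Let $G_j$ be the event that, at each level $i\ge j$, the scan creates at most $f$ wrong blocks and inheritance creates at most $f$ wrong blocks.

**Lemma 1.** A successful plan always exists, so every level has at most $2k$ open blocks. Moreover, $\Pr[G_1]\ge1-2J2^{-\lambda}$.

*Proof.* After a mismatch at $C$, move to the shift $\sigma(\max C+1)$. Suppose the next mismatch is at $C'$. By (3), an edit is charged to $(\max C,\max C']$. The first mismatch likewise has an edit at or before its block. So this plan has $r\le k$ and $\sum|d_i|\le k$.

Now condition on the hashes of levels at least $j$, and assume $G_j$. Level $j$ has at most $2f\le k$ wrong blocks. Consider any subset of them with more than $f$ wrong children in total. By (4), all its blocks are kept with probability at most $2^{1-hf}$. Hence inheritance violates $G_{j-1}$ with probability at most $2^{k+1-hf}\le2^{-\lambda}$.

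Next fix the test hashes of level $j-1$, and thus the scan list. Put $f'=\lfloor f\rfloor+1$. Suppose a plan makes $f'$ false guesses. Up to the last of them, it makes at most $2k+f'$ comparisons between unequal words. Record which of these comparisons were collisions. There are at most $2^{2k+f'}$ records, and the plan and record together determine the $f'$ colliding blocks and their shifts. By (2) and (4), some plan makes $f'$ false guesses with probability at most
$$2^{4k}\,2^{2k+f'}\,2^{1-hf}\le2^{-\lambda}.\qquad\square$$

For the rest of Sections 3–6, fix a level $j\in\{1,\dots,J\}$.

A guess at level $j$ has *age* $a$ if it was created by the scan at level $j+a$. Set $\nu(B)=0$ if $B$ is open, and $\nu(B)=(a+1)(\beta+1)$ if its guess has age $a$. For a set $U$ of level-$j$ blocks, put
$$\mu(U)=\sum_{B\in U}2^{-\nu(B)}.$$

A block with a true guess is always kept. So on $G_j$, every scan list so far has at most $3kb$ entries, and at most $3kb^{a+1}$ level-$j$ blocks have age $a$. Therefore, on $G_j$,
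$$\mu(U)\le2k+3k\sum_{a\ge0}2^{-a-1}=5k.\tag{5}$$

A *family* consists of a wrong block created by a scan at some level $i\ge j$, together with all wrong blocks of levels $i-1,\dots,j$ that inherit its guess. Families are disjoint subtrees. Define
$$\Xi(U)=\sum_{F:\ F\cap U\ne\emptyset}(|F|-1),$$
where $F$ ranges over families.

**Lemma 2.** Let $y\ge1$ be an integer. Let $U$ be a random set of level-$j$ blocks, independent of the hashes. Suppose any $q\le y$ given blocks all lie in $U$ with probability at most $p^q$. Then
$$\Pr[G_j\text{ and }\Xi(U)\ge y]\le2^{fp-hy/2}.$$

*Proof.* Name a family $(i,r)$ if its root is the $r$-th wrong block created by the scan at level $i$. On $G_j$ we have $r\le f$. The *profile* of a family that reaches level $j$ lists its numbers of members at levels $i,i-1,\dots,j$. These numbers are positive, and the first is 1. A profile determines $i$, and at most $2^{x-1}$ profiles have sum $x$.

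Fix $q$ distinct names and a profile for each, with sums $x_1,\dots,x_q$. We claim that
$$\Pr[G_j\text{ and these profiles occur}]\le\prod_{l}2^{-(h-2)(x_l-1)}.\tag{6}$$
Expose the hashes level by level. Suppose the named families have $a\ge1$ members at some level above $j$, and the profiles prescribe that these members have $a'\ge1$ children in their families. If $a'>f$, the profiles are incompatible with $G_j$. Otherwise, there are at most $2^a$ choices for the set of kept members. By (4), each choice with exactly $a'$ wrong children has probability at most $2^{-(h-1)a'}$. Over all levels, the numbers $a'$ sum to $\sum_l(x_l-1)$, and the numbers $a$ sum to at most that. This proves (6).

If $\Xi(U)\ge y$, then some $q\le y$ families, each of size at least 2 and each meeting $U$, satisfy $\sum_l(x_l-1)\ge y$. Given the hashes, $q$ specified families all meet $U$ with probability at most $\prod_l px_l$.

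Take a union bound over names and profiles, and multiply each term by $2^{(h/2)(\sum_l(x_l-1)-y)}\ge1$. The result is at most
$$2^{-hy/2}\exp\Big(fp\sum_{x\ge2}x\,2^{-(h/2-3)(x-1)}\Big).$$
Since $h\ge40$, the inner sum is less than $\ln2$. $\square$

## 4. Short descriptions of one level

The *value* $x_B$ of a level-$j$ block $B$ is the tuple of labels of $X$ on its $b$ children. Our task is to transmit all these values with $k\beta+O(kh)$ bits.

If $B$ has guess $s$, its *default* value is the corresponding tuple for $Y^s$. If $B$ is open, its default is zero. Let $E$ be the set of blocks whose value differs from the default. Every block of $E$ is open or wrong, so $|E|\le3k$ on $G_j$.

### Recipes

For an integer $d$, let $\gamma(d)=2\lceil\log(1+|d|)\rceil+2$. Then
$$\sum_d2^{-\gamma(d)}\le1,\qquad\gamma(d+d')\le\gamma(d)+\gamma(d'),\qquad\gamma(d)\le2|d|+2.$$

A *recipe* for $B$ consists of a starting shift $s$ and a left-to-right list of distinct *exceptional* children. Each exceptional child comes with a $2h$-bit label and an integer $d$.

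The recipe produces a value by going through the children in order. An ordinary child $C$ receives the label of $Y^s[C]$. An exceptional child receives its stated label, and then $d$ is added to $s$. We require $s$ to stay in $[-k,k]$.

The *cost* of a recipe with starting shift $s$, relative to a *reference shift* $z$, is
$$1+\gamma(s-z)+\sum_{\text{exceptions}}\big(\beta+2h+1+\gamma(d)\big).$$
Let $\kappa_B(z)$ be the least cost of a recipe that produces $x_B$.

For a sequence $z=(z_B)$ of shifts, one per level-$j$ block, write
$$\kappa_S(z)=\sum_{B\in E\cap S}\kappa_B(z_B),\qquad\kappa(z)=\sum_{B\in E}\kappa_B(z_B).$$
Let $\operatorname{var}(z)$ be the sum of the absolute differences of consecutive terms, with an initial 0 prepended. The true sequence $\sigma_B=\sigma(\min B)$ has $\operatorname{var}(\sigma)\le k$.

**Lemma 3.**

(a) For every block and reference shift, $\sum_{\text{recipes}}2^{-\text{cost}}\le1$.

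(b) For all shifts $z,z'$, we have $0\le\kappa_B(z)\le b^2$ and $|\kappa_B(z)-\kappa_B(z')|\le\gamma(z-z')$.

(c) On $G_j$, we have $\kappa(\sigma)\le k\beta+O(kh)$. Recipes with starting shifts $\sigma_B$ achieve this bound.

*Proof.* (a) The choices for one exception have total weight at most $b\,2^{2h}2^{-(\beta+2h+1)}=1/2$. So the sum is at most $\frac12\sum_{r\ge0}2^{-r}=1$.

(b) Start at $z$ and make every child exceptional with $d=0$. This costs $3+b(\beta+2h+3)\le b^2$. The second claim follows from the subadditivity of $\gamma$.

(c) Start at $\sigma_B$. Make a child exceptional when an edit is charged to it, and let $d$ be the change of $\sigma$ across it. By (3), this produces $x_B$. A child with $e\ge1$ edits costs at most $e(\beta+2h+5)$. The total is at most $3|E|+k(\beta+2h+5)$. $\square$

### Descriptions

Fix a set $U$ of level-$j$ blocks and a shift sequence $z$. A *description* is a possibly empty increasing list of blocks of $U$, each with a recipe. It assigns the recipes' values to the listed blocks, and default values to the rest of $U$.

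Each listed block $B$ is named in one of two ways:

- *directly*, at cost $1+\nu(B)$;
- *from its predecessor* $B'$ in the list, at cost $1+(\beta+1)d(B',B)$.

Here $d(B',B)$ is the height of their lowest common ancestor above level $j$, or $\infty$ if they have none. The cost of a description is the sum of its naming costs and its recipe costs, with reference $z_B$ for block $B$.

**Lemma 4.**

(a) $\sum_{\text{descriptions}}2^{-\text{cost}}\le2^{2\mu(U)}$.

(b) The list $U\cap E$ can be named at cost at most $|U\cap E|+(\beta+1)(w(U)+\Xi(U))$, where $w(U)$ is the number of wrong blocks in $U$.

*Proof.* (a) By Lemma 3(a), it suffices to sum the weights of the namings. Cut the list into runs, each beginning at a directly named block. One step from a predecessor has total weight at most $\frac12\sum_{d\ge1}b^d(2b)^{-d}=\frac12$. Hence all runs beginning at $B$ together weigh at most $2^{-\nu(B)}$. The whole sum is at most $\prod_{B\in U}(1+2^{-\nu(B)})\le e^{\mu(U)}$.

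(b) Name the open blocks and the first listed member of each family directly. Name all other blocks from their predecessors.

Consider a family $F$ with listed members $B_1<\dots<B_q$, all of age $a$. For $i\ge2$, the predecessor of $B_i$ lies in $[B_{i-1},B_i)$, so its distance to $B_i$ is at most $d(B_{i-1},B_i)$. The paths from $B_1,\dots,B_q$ to the root of $F$ lie in $F$, and their union has exactly
$$a+1+\sum_{i\ge2}d(B_{i-1},B_i)$$
vertices. So these members cost at most $q+(\beta+1)|F|$ to name. Finally, the sizes of the families that meet $U$ sum to at most $w(U)+\Xi(U)$. $\square$

Define the *load* of $U$ by
$$\Lambda(U)=\sum_{B\in U}a_B+(\beta+1)\Xi(U),$$
where
$$a_B=2^{1-\nu(B)}+(\kappa_B(z_B)+1)\mathbf 1_{B\in E}+(\beta+1)\mathbf 1_{B\text{ wrong}}.$$
We have $0\le a_B\le2b^2$. On $G_j$, (2) and (5) give, for every set $S$,
$$\sum_{B\in S}a_B\le\kappa_S(z)+O(kh).\tag{7}$$

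Given a budget $W$, Bob's *candidates* for $U$ are the assignments that have a description of cost at most $W-2\mu(U)$. Lemma 4 yields:

> **(∗)** There are at most $2^W$ such descriptions. If $\Lambda(U)\le W$, the true assignment $(x_B)_{B\in U}$ is a candidate.

Bob can list the candidates by depth-first search in time $2^{O(W)}\operatorname{poly}(N)$, because removing the last block or the last exception lowers the cost.

## 5. Transmitting a level when $k$ is small

Suppose $k<2^{10A^2}\lambda$. Take $U$ to be the whole level.

In this section only, the reference for each recipe is the starting shift of the preceding recipe, or 0 for the first. Lemma 4(a) still holds, since Lemma 3(a) holds for every reference. For the recipes of Lemma 3(c), this change adds at most $2\operatorname{var}(\sigma)+2|E|\le8k$ to the cost.

Apply Lemma 2 with $p=1$ and $y=\lceil2(f+\lambda)/h\rceil$. On $G_j$, outside an event of probability $2^{-\lambda}$,
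$$(\beta+1)\Xi(U)\le4A(f+\lambda)=O(kh).$$
By (2), (5) and Lemmas 3(c) and 4(b), the true assignment is then a candidate for a fixed budget $W=k\beta+O(kh)$.

Alice sends $W+\lambda$ parity checks of the true assignment. Their coefficients come from an independent $2^{-W-\lambda}$-biased string. Some false candidate passes all checks with probability at most $2^{1-\lambda}$.

The level therefore costs $k\beta+O(kh)$ bits. For fixed $A$ and $c$, both $W$ and $\log N$ are $O_{A,c}(\log n)$, so decoding takes polynomial time.

## 6. Transmitting a level when $k$ is large

Now suppose $k\ge2^{10A^2}\lambda$. Then $h=A$, $\beta=A^2$ and $k\ge b^{10}\lambda$.

### 6.1 One pass

A *pass* transmits $(x_B)_{B\in S}$ for a set $S$ known to both parties. It uses a shift sequence $z$ known only to Bob and a number $H\le2k\beta$ fixed in advance. The pass is *valid* if $G_j$ holds and $\kappa_S(z)\le H$.

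Let $R=1$ for Theorem 1, and $R=\lceil\sqrt\lambda\rceil$ for Theorem 2. Let $T$ be the power of two with
$$b^3\lambda\le Rk/T<2b^3\lambda.\tag{8}$$
Then $R\le T\le k$.

Map the level-$j$ blocks to $[T]$ uniformly and $b^3\lambda$-wise independently, using a random polynomial. This partitions $S$ into $T$ *buckets*. Put
$$W=\lceil(H+C_1kh)/T\rceil$$
for a large absolute constant $C_1$. By (8), $RW=O(\beta b^3\lambda)$, so $RW\le b^4\lambda$.

For each bucket, Alice sends $W+\lceil2\lambda/R\rceil$ parity checks of its values. The coefficients come from one $2^{-RW-2\lambda}$-biased string, with separate coordinates for each block. Apart from seeds, the pass costs
$$T\big(W+\lceil2\lambda/R\rceil\big)=H+O(kh)\text{ bits}.\tag{9}$$

In each bucket, Bob takes the first candidate that passes the checks, or the default assignment if none does. Call a bucket *overloaded* if its load exceeds $W$, and *ambiguous* if a false candidate passes its checks. By (∗), a bucket that is neither is decoded correctly.

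**Lemma 5.** Suppose the bucket seed and the check seed are independent of each other and of the hashes, $S$ and $z$. Fix $R$ distinct bucket indices, and let $U$ be the union of these buckets. Then:

(a) $\Pr[\text{the pass is valid and }\Lambda(U)>RW]\le2^{1-2\lambda}$.

(b) $\Pr[\text{all $R$ buckets are ambiguous}]\le2^{1-2\lambda}$.

*Proof.* (a) Put $p=R/T$, so $b^3\lambda\le kp<2b^3\lambda$. Condition on hashes, $S$ and $z$ that make the pass valid. Apply (1) with $t=4\lambda$ to the weights $a_B/(2b^2)$, and use (7). Except with probability $2^{-2\lambda}$,
$$\sum_{B\in U}a_B\le(1+1/A)\,p\,(H+O(kh))+8(A+2)b^2\lambda\le p\,(H+O(kh)).$$
The last step uses $H/A\le2kh$ and $8(A+2)\le b$.

Separately, apply Lemma 2 to the set of all blocks mapped to the $R$ indices; this set contains $U$. Take $y=\lceil2(fp+2\lambda)/h\rceil\le b^3\lambda$. On $G_j$, outside an event of probability $2^{-2\lambda}$,
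$$(\beta+1)\Xi(U)\le4A(fp+2\lambda)=O(kp).$$
Adding the two bounds proves (a) when $C_1$ is large enough.

(b) The candidate lists do not depend on the check seed. There are at most $2^{RW}$ ways to choose a false candidate in each bucket. For each choice, passing the checks imposes at least $RW+2\lambda$ independent linear equations on the coefficients. These hold with probability at most $2\cdot2^{-RW-2\lambda}$. $\square$

In particular, for $R=1$, the probability that a pass is valid but decoded incorrectly is at most $4T2^{-2\lambda}$.

### 6.2 Learning the shifts

If Bob knew $\sigma$, one pass would suffice, by Lemma 3(c). We now show how he finds a substitute.

Let $\rho\in[b^{-2},1]$ be a power of two. A *$\rho$-sample* $S$ is defined as follows. Give each block $\log(1/\rho)$ bits of a $2^{-6k\beta-\lambda}$-biased string, and include the block if its bits are all zero.

**Lemma 6.** Fix hashes for which $G_j$ holds, and let $S$ be an independent $\rho$-sample. Except with probability $O(2^{-\lambda})$, both of the following hold.

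(a) Every shift sequence $z$ with $\operatorname{var}(z)\le\beta^2k$ satisfies
$$|\rho^{-1}\kappa_S(z)-\kappa(z)|=O(k\log(\beta/\rho)).$$

(b) Every minimizer $\hat z$ of $\rho^{-1}\kappa_S(z)+\operatorname{var}(z)$, over all shift sequences, satisfies $\operatorname{var}(\hat z)\le\beta^2k$ and
$$\kappa(\hat z)\le\kappa(\sigma)+O(k\log(\beta/\rho)).$$

*Proof.* (a) The set $S\cap E$ depends on at most $6k\beta$ bits. At a cost of $2^{-\lambda}$ in probability, we may assume that the blocks of $E$ are sampled independently.

For $\psi:E\to[-Q,Q]$, let
$$\Delta(\psi)=\Big|\rho^{-1}\sum_{B\in E\cap S}\psi(B)-\sum_{B\in E}\psi(B)\Big|.$$
Since $|E|\le3k$, Hoeffding's inequality gives
$$\Pr[\Delta(\psi)>k]\le2\cdot2^{-k\rho^2/(2Q^2)}.\tag{10}$$

We use a two-step chaining argument. Put $V=\beta^2k$ and restrict all sequences to $E$, which does not increase their variation.

For $g\ge1$, define the *$g$-rounding* of $z$ as follows. Start with the value 0 and go through $E$ in order. Keep the current value unless it differs from $z_B$ by more than $g$; in that case reset it to $z_B$. The rounding is within $g$ of $z$ everywhere. If $\operatorname{var}(z)\le V$, the rounding has variation at most $V$ and at most $V/g$ jumps.

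A rounding is determined by its jump positions, the partial sums of its absolute jump sizes, and the signs of its jumps. Since $|E|\le V$, the number of $g$-roundings is at most
$$(eg)^{V/g}(eg)^{V/g}2^{V/g}\le2^{6V/\sqrt g}.$$
For $g(Q)=(24\beta^2Q^2/\rho^2)^2$, this bound equals $2^{k\rho^2/(4Q^2)}$.

Suppose $Q\le b^2$ and each $g(Q)$-rounding is assigned one function bounded by $Q$. By (10), all these functions have $\Delta\le k$, except with probability
$$2\cdot2^{-k\rho^2/(4Q^2)}\le2\cdot2^{-k/(4b^8)}\le2^{1-\lambda}.\tag{11}$$

Set $g_2=g(b^2)$, $Q_1=\gamma(g_2)$ and $g_1=g(Q_1)$. Then $Q_1=O(\beta)$, so $Q_1\le b^2$, and $\gamma(g_1)=O(\log(\beta/\rho))$. Let $z'$ be the $g_1$-rounding of $z$, and let $z''$ be the $g_2$-rounding of $z'$. Write
$$\kappa_B(z_B)=\kappa_B(z''_B)+\big[\kappa_B(z'_B)-\kappa_B(z''_B)\big]+\big[\kappa_B(z_B)-\kappa_B(z'_B)\big].$$
We bound the three terms using Lemma 3(b).

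- The first is bounded by $b^2$ and determined by $z''$. By (11), it has $\Delta\le k$ for all $z$ simultaneously.
- The second is bounded by $Q_1$ and determined by $z'$. By (11), it too has $\Delta\le k$ for all $z$.
- The third is bounded by $\gamma(g_1)$. By (10) with $\psi=1$, we may assume $\rho^{-1}|E\cap S|\le4k$. Then this term has $\Delta\le7k\gamma(g_1)$.

Summing proves (a).

(b) Compare $\hat z$ with $\sigma$, and apply (a) to $\sigma$:
$$\rho^{-1}\kappa_S(\hat z)+\operatorname{var}(\hat z)\le\rho^{-1}\kappa_S(\sigma)+k\le\kappa(\sigma)+O(k\log(\beta/\rho)).$$
The right side is $O(k\beta)$, hence at most $\beta^2k$ for $A\ge A_0$. So (a) applies to $\hat z$, and the claim follows. $\square$

### 6.3 Three passes

Let $S_1$ and $S_2$ be samples with rates $\rho_1=b^{-2}$ and $\rho_2=2^{-\lceil\log\beta\rceil}$. Assume $G_j$ and the conclusions of Lemma 6 for both samples.

**Pass 1** uses $S_1$ and the zero sequence. By Lemmas 3(b) and 6(a),
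$$\kappa_{S_1}(0)\le\rho_1(3kb^2+O(k\beta))=O(k).$$
So the pass is valid with $H=O(k)$. Bob now knows the values on $S_1$, and hence the function $\kappa_{S_1}$. He computes a minimizer $z^{(1)}$ as in Lemma 6(b). It satisfies $\kappa(z^{(1)})=O(k\beta)$.

**Pass 2** uses $S_2$ and $z^{(1)}$. By Lemma 6(a),
$$\kappa_{S_2}(z^{(1)})\le\rho_2\cdot O(k\beta)=O(k).$$
So this pass is also valid with $H=O(k)$. Bob computes a minimizer $z^{(2)}$ for $S_2$. By Lemmas 6(b) and 3(c),
$$\kappa(z^{(2)})\le k\beta+O(kh)+O(k\log\beta)=k\beta+O(kh).$$

**Pass 3** uses the whole level and $z^{(2)}$. It is valid with $H=k\beta+O(kh)\le2k\beta$.

By (9), the three passes together cost $k\beta+O(kh)$ bits. Alice needs none of Bob's shift sequences, so she sends all passes at once.

## 7. Proof of Theorem 1

Alice sends the seeds and the checks for all levels $j=J,\dots,1$, with $R=1$. Bob alternates between decoding a level and updating his guesses. The values at level 1 are the bits of $X$.

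**Seeds.** The hash seeds are fresh at each level. The sample, bucket and check seeds are mutually independent, and each is sent once and reused at all levels.

This reuse is compatible with the lemmas. In the ideal run, the guesses and values depend only on the hashes. The learned shift sequences depend only on the hashes and samples. No candidate list depends on a check seed.

**Error.** A union bound over the fingerprint, Lemma 1, and all levels and buckets gives error $O(Jk2^{-\lambda})\le n^{-c}$.

**Length.** Each level costs $k\beta+O(kh)$ bits, including its hash seeds. Since $J\le L/\beta+1$ and $h=\beta/A$, all levels together cost
$$kL+O(kL/A+k\beta).$$

The fingerprint, sample and check seeds cost $O(k\beta+\lambda)$ bits. For large $k$, this uses $RW\le b^4\lambda\le k$.

The bucket seed is needed only when $k\ge b^{10}\lambda$, and it has $O(b^3\lambda\log n)$ bits. If $k\le\sqrt n$, then $kL\ge\frac12b^{10}\lambda\log n$. Otherwise $kL\ge\sqrt n$. In both cases the seed has $O(kL/A)$ bits.

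Since $k\beta\le A^2(k+\lambda)$, the message length is
$$kL+O\big(kL/A+A^2(k+\lambda)\big).\tag{12}$$
Choose $A=\Theta(1/\varepsilon)$ large enough.

**Time.** For fixed $A$ and $c$, the length $N$ is polynomial in $n$ and every budget $W$ is $O_{A,c}(\log n)$. So all candidates can be listed in polynomial time.

Bob finds a successful plan by minimizing $r+\sum|d_i|$, using dynamic programming over pairs (position in the scan list, current shift). He finds each minimizer in Lemma 6 by dynamic programming over pairs (block of $E\cap S$, shift), keeping the shift constant between these blocks. Each $\kappa_B(z)$ is computed by trying all recipes of cost at most $b^2$.

In both programs, changing the shift by $d$ costs $|d|$. So one position is processed in $O(k)$ operations, by two sweeps over the shifts.

Bob aborts if a scan list exceeds $3kb$ entries, if no plan succeeds, or if a completed pass gives more than $3k$ non-default values. None of these occurs in a correct run on $G_1$. $\square$

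## 8. Proof of Theorem 2

Take $R=\lceil\sqrt\lambda\rceil$ and
$$A=\max\Big\{A_0,\ \Big\lfloor\min\big\{L^{1/3},\ \tfrac1{10}\sqrt{\log\log n}\big\}\Big\rfloor\Big\}.$$
In this section constants may depend on $c$. For large $n$ we have $b\le\log^{0.01}n$. Thus $k\ge b^{10}\lambda$ and Section 6 applies. The budget is now
$$W\le b^4\lambda/R=O(\log^{0.54}n).$$
Buckets this small occasionally fail, so we add an outer code.

### Few buckets fail

Put $K=k/\log^{2.2}n$. We claim that, outside an event of probability $O(2^{-\lambda})$, a valid pass has the following properties:

1. Every bucket has load at most $b^4\lambda$.
2. Fewer than $K$ buckets are overloaded.
3. Fewer than $K$ buckets are ambiguous.

Load is monotone under inclusion, and $RW\le b^4\lambda$. So property 1 follows from Lemma 5(a) and a union bound over the buckets.

Assume property 1. A bucket $U$ shares a family with at most $\Xi(U)\le b^4\lambda$ other buckets. Also,
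$$K\ge\log^{1.8}n\ge2R(b^4\lambda+1).$$
Suppose at least $K$ buckets are overloaded. Choosing greedily gives at least $(K/2)^R$ ordered $R$-tuples of distinct overloaded buckets, no two of which share a family. For such a tuple the loads add, so its union has load greater than $RW$. By Lemma 5(a) and Markov's inequality, this has probability at most
$$(2T/K)^R\,2^{1-2\lambda}\le(2\log^{2.2}n)^R\,2^{1-2\lambda}\le2^{-\lambda}.$$
This proves property 2. Counting tuples of distinct ambiguous buckets and using Lemma 5(b) proves property 3 in the same way.

### Repair

By property 1, each bucket contains at most $b^4\lambda$ blocks of $E$. Bob's chosen assignment differs from the default in at most $W$ blocks. So after the pass, at most $4Kb^4\lambda\le k/\log n$ of his values are incorrect.

A value has $2hb\le\log n$ bits, so it fits in one symbol of a binary field with $n^{O(1)}$ elements. For each pass, Alice adds $2\lceil k/\log n\rceil$ Reed–Solomon check symbols for $(x_B)_{B\in S}$. These cost $O(k)$ bits and let Bob correct all remaining errors before he continues.

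The error is therefore at most $n^{-c}$, and (12) still holds. With our choice of $A$ and $\lambda\le k$, it gives the stated length.

### Running time

We use standard fast polynomial arithmetic [16]. Binary fields can be represented using the irreducible polynomials $x^{2\cdot3^a}+x^{3^a}+1$, which increases seed and symbol lengths by at most a constant factor.

*Random strings.* In the powering construction of [13], a small-bias string with a seed of $O(\ell)$ bits satisfies a linear recurrence of order at most $\ell$. Compute its first $2\ell$ terms, find the recurrence by Berlekamp–Massey, and extend it by power-series division. This gives $m$ bits in time $\tilde O(m+\ell^2)$. Here $m=\tilde O(n)$ and $\ell=\tilde O(k)$.

*Labels and checks.* With prefix fingerprints of $X$ and $Y$, any label takes polylogarithmic time. Bucket assignments, parity checks and Reed–Solomon encoding and decoding take time $\tilde O(n+k^2)$.

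*Dynamic programs.* Each has $O(bk^2)$ states. Each $\kappa_B(z)$ takes time $2^{O(b^2)}\operatorname{polylog}n=n^{o(1)}$.

*Candidates.* For each bucket $U$, Bob first computes $\mu(U)$, the checks of the default assignment, and the blocks with $\nu(B)\le W$. If $2\mu(U)>W$, there are no candidates. Otherwise at most $W2^W$ blocks can be named directly within the budget. At each step there are at most $2^W$ affordable names from a predecessor, and at most $2^W$ affordable recipes per block. Checks are updated by linearity. So the search takes time $2^{O(W)}\operatorname{polylog}n=n^{o(1)}$ per bucket.

There are $O(\log n)$ levels, so the total time is $(n+k^2)n^{o(1)}$. $\square$

## 9. Proof of Corollary 3

We use the following result of Haeupler [6]; see also [8]. For $t<m$, there is a deterministic polynomial-time binary code for $m$-bit messages that corrects any $t$ edits and has redundancy $O(t\log^2(m/t)+t)$.

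Let $M$ be Alice's message from Theorem 1, padded if necessary to length $m>2k$. Since $k+\log n=O(kL)$, we have $m=O_{\varepsilon,c}(kL)$. Encode $M$ against $2k$ edits, obtaining $M'$. The codeword is
$$X\,0^{2k}\,M'.$$
The redundancy beyond $m$ is $O(k\log^2(m/k)+k)\le\varepsilon kL+O_{\varepsilon,c}(k)$.

After at most $k$ edits, the last $|M'|$ received bits are within $2k$ edits of $M'$. So the decoder recovers $M$.

Let $Y$ be the first $n+k$ received bits. They are determined by $X0^{2k}$ and the edit pattern, so they do not depend on the coins. Some prefix of $Y$ is within $k$ edits of $X$, which is all that Section 2 assumes. Bob's algorithm therefore recovers $X$ with probability at least $1-n^{-c}$. Replacing $\varepsilon$ by $\varepsilon/2$ completes the proof. $\square$
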